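\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\vn}{\vec{n}}
\newcommand{\av}{\int_0^{2\pi}\!\frac{d\sigma}{2\pi}}
\newcommand{\BJ}{\mathrm{J}}

\title{\bf The holographic 3-point function\\ from weak to strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the coupling dependence, at order $1/J^2$, of the planar 3-point function of two semiclassical $SU(2)$ operators of length $J$ and a light chiral primary of length $2j$. Bissi, Harmark and Orselli found that one-loop gauge theory and the classical string disagree at this order, but left a spin-flip contribution undetermined. We complete both computations for arbitrary states and find that a difference remains for every $j\ge2$. We then compute the same quantity at finite 't~Hooft coupling in the hexagon formalism. The answer contains a single function of the coupling, an integral of Bessel functions. It reduces to the one-loop result at weak coupling and to the string result at strong coupling. The whole mismatch is due to one mirror magnon crossing either of the two short bridges.
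\end{abstract}

\tableofcontents

\section{Introduction, summary and conclusion}

Long operators of planar $\CN=4$ super Yang-Mills theory and fast strings on $AdS_5\times S^5$ are described by the same Landau-Lifshitz model \cite{Kru,KRT}. For operators made of two complex scalars, the field of this model is a unit spinor $\bu(\sigma)$ with $\bar\bu\cdot\bu'=0$, or the unit vector $\vn=\bar\bu\,\vec\tau\,\bu$, where $\vec\tau$ are the Pauli matrices. With $J$ the length and $\lambda'=\lambda/J^2$, both theories give
\begin{equation}\label{H}
\Delta-J=J\av\Big[\frac{\lambda'}{8}\,\vn'^{\,2}-\frac{\lambda'^2}{32}\Big(\vn''^{\,2}-\frac34(\vn'^{\,2})^2\Big)+\dots\Big].
\end{equation}
Escobedo, Gromov, Sever and Vieira \cite{EGSV} showed that the agreement extends to the leading 3-point function of two such operators with a light chiral primary, computed on the string side as in \cite{Zar,Costa}.

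Bissi, Harmark and Orselli \cite{BHO} went on to order $\lambda'$, for the light operator built from $j$ fields $Z$ and $j$ fields $\bar X$, and found a mismatch. Their estimate of a further contribution, from spin-flipped coherent states, appeared to diverge. They left open its value, and also how the two answers could be connected at intermediate coupling.

Gromov and Vieira \cite{GV,GV4} then obtained the one-loop structure constant in terms of Bethe roots. For the folded string they found numerically that it matches the string at leading order in large $j$, but not at finite $j$. The regime in which all three operators are heavy was compared in \cite{KK,JKLS}.

In this paper we answer both questions of \cite{BHO}. We allow any semiclassical $SU(2)$ states of equal length, and any chiral primary $\CO_3$ of length $2j$ that couples to them. Such an $\CO_3$ defines a function $Y(\vn)$ on the two-sphere, its tree-level contraction with a constant coherent state. Let
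\begin{equation}\label{Q}
Q=\nabla_a\nabla_bY\,n'^an'^b-\tfrac12\,\nabla^2Y\;\vn'^{\,2}
\end{equation}
be the traceless Hessian of $Y$ evaluated on $\vn'$. Our result is
\begin{equation}\label{main}
C_{123}=\frac JN\,\langle V\rangle_{12}\,,\qquad
V=\av\Big\{Y-\frac{\lambda'}{4}\Big[A_j\,Q+\tfrac12\big(\nabla^2Y+B_jY\big)\vn'^{\,2}\Big]\Big\},
\end{equation}
where
\begin{equation}\label{AB}
A_j=1-\frac{1-\varphi_j}{j}\,,\qquad B_j=j+1-\frac{j^2-1}{j}\,\varphi_j\,,
\end{equation}
and, with $g=\sqrt\lambda/4\pi$ and $\BJ_m$ the Bessel functions,
\begin{equation}\label{phi}
\varphi_j(g)=2j\int_0^\infty\frac{dt}{e^t-1}\Big[\BJ_j(2gt)^2+\BJ_{j-1}(2gt)\,\BJ_{j+1}(2gt)\Big].
\end{equation}
Here $\langle V\rangle_{12}$ is the Fourier coefficient of $V$, on the invariant torus of \eqref{H}, that connects the two heavy states. The formula holds for $J\to\infty$ at fixed $\lambda$ and $j$. It gives all the $\lambda$-dependence up to corrections of relative order $J^{-3}$. We do not display finite-size corrections that are independent of $\lambda$.

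The function $\varphi_j$ has the limits
\begin{equation}\label{limits}
\varphi_j=2j\binom{2j+1}{j}\zeta(2j+1)\,g^{2j}+\dots\quad(g\to0),\qquad
\varphi_j=1-\frac{4j}{\sqrt\lambda}+\dots\quad(g\to\infty).
\end{equation}
In Section \ref{gauge} we derive \eqref{main} with $\varphi_j=0$ from one-loop gauge theory. In Section \ref{string} we derive it with $\varphi_j=1$ from the classical string. In Section \ref{hex} we derive \eqref{AB} and \eqref{phi} from the hexagon formalism \cite{BKV}. No parameter is adjusted there, so the recovery of both string coefficients for every $j$ is a test of that formalism.

For the operator of \cite{BHO} one has $Y=c_j\chi^j$, with $\chi=\bar u^1u_2$ and $c_j=j!/\sqrt{(2j-1)!}$. Then \eqref{main} becomes
\begin{equation}\label{special}
V=c_j\av\,\chi^j\Big\{1+\lambda'\Big[(j-1+\varphi_j)\frac{\chi''}{4\chi}+(j-1)\Big(1+\frac{\varphi_j}{2j}\Big)|\bu'|^2\Big]\Big\}.
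\end{equation}
Four consequences follow.
\begin{itemize}
\item The spin-flip contribution is finite. It adds $\lambda'Q/2j$ to the one-loop integrand of \cite{BHO}.
\item Weak and strong coupling agree for $j=1$ and disagree for every $j\ge2$. In perturbation theory the term responsible first appears at $j+1$ loops.
\item In \eqref{special} the part that grows with $j$ is independent of $\varphi_j$. This gives an analytic derivation of the large-$j$ match of \cite{GV}, and extends it from the folded string to all classical solutions.
\item That match is a property of the polarization used in \cite{BHO,GV}. For constant $Y$, the coefficient of $(\Delta-J)/J$ in $C_{123}$ runs from $j+1$ to $1+1/j$.
\end{itemize}

The derivation rests on two inputs that we do not prove. All sections use the derivative expansion of the Landau-Lifshitz effective theory and its classical limit, as in \cite{KRT}. Section \ref{hex} also uses the hexagon rules, which are conjectural but extensively tested. The weak and strong coupling results do not depend on those rules.

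Several earlier ideas enter. The treatment of these correlators through orbit averages and form factors is due to \cite{BJW}. Diagonal form factors were studied on the spin chain in \cite{HJP}, in the Landau-Lifshitz model in \cite{GM}, and with hexagons, without mirror corrections, in \cite{JP}. The closest work on mirror corrections is that of Basso and Zhong \cite{BZ}, who summed them at strong coupling for one BMN operator and two BPS operators. The truncation to one mirror magnon near a BPS point was used at small spin, again with one non-BPS operator, in \cite{BG}. What we add is the complete local form of the vertex, the mirror correction with both heavy operators excited, and the resulting interpolation. Heavy operators of unequal length, larger sectors and higher orders in $1/J$ remain to be treated.

\section{Gauge theory side: The complete one-loop vertex}\label{gauge}

\subsubsection*{The three operators}

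The heavy operators are normalized eigenstates $|1\rangle$, $|2\rangle$ of the $SU(2)$ spin chain of length $J$. The light operator is a symmetric traceless tensor with $j$ legs contracted with each of them. It therefore acts on $j$ consecutive sites as a matrix $T$ that is symmetric in its incoming indices and in its outgoing indices. We normalize $T$ so that at tree level $NC_{123}=\sum_k\langle1|T_{k+1,\dots,k+j}|2\rangle$, and we set $Y=\bar\bu^{\otimes j}\,T\,\bu^{\otimes j}$.

Let $T_{mn}$ be the matrix element of $T$ between product states with $m$ and $n$ reversed spins. Writing $\bu\propto(1,z)$, we have at $z=0$
\begin{equation}\label{jets}
Y=T_{00},\qquad \nabla^2Y=Y_{z\bar z}=j^2T_{11}-jT_{00},\qquad Y_{zz}=j(j-1)T_{02},
\end{equation}
and also $\vn'^{\,2}=4|z'|^2$ and $Q=Y_{zz}z'^2+Y_{\bar z\bar z}\bar z'^2$.

\subsubsection*{The sigma-model description}

At large $J$ the chain is described by the field $\vn$, with symplectic potential $J\int\frac{d\sigma}{2\pi}\,\mathrm{Im}(\bar\bu\cdot\delta\bu)$. Each derivative costs a factor $1/J$, and so does each loop. The two-derivative Hamiltonian depends on $\lambda$ only through an overall factor. The eigenstates therefore first depend on $\lambda$ through the four-derivative terms in \eqref{H}.

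The coupling dependence of those terms is fixed by the magnon energy at order $p^4$ and the scattering phase at order $p^3$. The dressing phase \cite{BES} starts at order $p^5$, so \eqref{H} can be used at any $\lambda$.

The light operator becomes a local functional $V[\vn]$. Its matrix elements follow from the correspondence principle. If $(I,\vartheta)$ are action-angle variables, and the quantum numbers of the two states differ by the integers $m$, then $\langle V\rangle_{12}$ is the average of $e^{-im\cdot\vartheta}V(I,\vartheta)$ over the angles. No further prescription for the difference between the two states is needed.

\subsection{Reduction to two matrix elements}

The functional $V$ is linear in $Y$ and $SU(2)$ covariant. Its term without derivatives is $Y$ itself, because correlators of three chiral primaries are protected \cite{LMRS}. A term with one derivative is either a total derivative or odd under $\sigma\to-\sigma$. The odd term is excluded because $\CO_3$ is even under reversal of the trace.

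At two derivatives we remove time derivatives with the equation of motion, and $\vn''$ by partial integration. Take $Y$ of definite spin, and centre the coordinate $z$ at $\vn(\sigma)$. The rotations that fix this point allow only
\[
Y|z'|^2,\qquad Y_{zz}z'^2,\qquad Y_{\bar z\bar z}\bar z'^2 .
\]
The combination $i(Y_{zz}z'^2-Y_{\bar z\bar z}\bar z'^2)$ integrates to a multiple of $\frac{d}{dt}\int Y$. By hermiticity its coefficient is real, so it changes only the phases of matrix elements, and we drop it. Thus $V$ has the form \eqref{main} with two unknown functions $A_j(\lambda)$ and $B_j(\lambda)$. They could depend on the spin of $Y$, but we shall find that they do not.

The same functional governs states with a few slow magnons, so these states fix $A_j$ and $B_j$. For a diagonal matrix element write
\[
NC_{123}=JT_{00}+\sum_iF(p_i)+O(1/J),
\]
where $p_i$ are the lattice momenta. Let $G(p)$ be the structure constant between the vacuum and the state with two magnons of momenta $\pm p$. We expand \eqref{main} to second order in $z$, and use $\frac14\lambda'\partial_\sigma^2=g^2\partial_k^2$ with $k$ the site index. The $\lambda$-dependence at order $p^2$ is then
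\begin{equation}\label{match}
F-F|_{\lambda=0}=-2g^2p^2\big[j^2T_{11}+(B_j-j)T_{00}\big],\qquad
\frac{G}{G|_{\lambda=0}}=1-2A_j\,g^2p^2 .
\end{equation}
For $j=1$ both $G$ and $Q$ vanish, and $A_1$ plays no role.

\subsection{One-loop computation}

At one loop one uses two-loop eigenstates and inserts the Hamiltonian density at the junctions \cite{OT,ADGN,GV4}. The insertions on $\CO_3$ vanish because it is symmetric and traceless. With $h=1-P$, where $P$ permutes two sites, what remains is
\begin{equation}\label{oneloop}
NC_{123}=\sum_k\langle1|(1-g^2b_k)\,T_{k+1,\dots,k+j}\,(1-g^2b_k)|2\rangle,\qquad b_k=h_{k,k+1}+h_{k+j,k+j+1}.
\end{equation}
Throughout we write $s=\sin(p/2)$.

A single magnon is the plane wave $|p\rangle=\sum_re^{ipr}|r\rangle$. Let $T$ act on sites $1,\dots,j$ and put $S=\sum_{r=1}^je^{ipr}$. Then $\langle p|T|p\rangle=(J-j)T_{00}+|S|^2T_{11}$, and
\begin{align}
\langle p|T\,b_0|p\rangle&=(e^{ip}-1)\big(\bar ST_{11}-T_{00}\big)+e^{ipj}(1-e^{ip})\big(\bar ST_{11}-e^{-ip(j+1)}T_{00}\big)\nonumber\\
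&=4s^2\big(|S|^2T_{11}+T_{00}\big).
\end{align}
The insertion on the other side gives the same. The sum over $k$ cancels the norm $J$, and so
\begin{equation}\label{F1}
F(p)=(1-8g^2s^2)\,|S|^2T_{11}-(j+8g^2s^2)\,T_{00}.
\end{equation}

For two magnons at distance $r\ge1$, the two-loop wave function is \cite{GV4}
\begin{equation}\label{psi}
\psi(r)=\cos\Big(pr-\arctan\frac1{2u}\Big)\big(1+4g^2s^2\,\delta_{r,1}\big),\qquad u=\tfrac12(1+8g^2s^2)\cot\tfrac p2 .
\end{equation}
Its norm is independent of $g$ at leading order in $J$. The window of $T$ contains $j-r$ pairs at distance $r$. Each of the two insertions on the ket gives $\sum_{r=1}^{j-1}[\psi(r)-\psi(r+1)]$, while those on the vacuum vanish. Hence
\begin{equation}\label{G1}
G\propto T_{02}\Big[\sum_{r=1}^{j-1}(j-r)\psi(r)-2g^2\big(\psi(1)-\psi(j)\big)\Big].
\end{equation}
For $r\le j$ and small $p$ we have $\psi(r)=\cos p(r-\frac12)+g^2p^2\delta_{r,1}+O(g^2p^4)$. The leading term of the sum is $j(j-1)/2$. The contact term adds $(j-1)g^2p^2$, and the insertions add $-j(j-1)g^2p^2$. Comparing \eqref{F1} and \eqref{G1} with \eqref{match}, we find
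\begin{equation}\label{weak}
A_j=1-\frac1j\,,\qquad B_j=j+1\qquad\text{(one loop)}.
\end{equation}

\subsection{The spin-flip contribution}

For $Y=\chi^j$ one has $\nabla^2Y=-j(j+1)Y$ and
\begin{equation}\label{Qchi}
Q=j(j-1)\,\chi^j\Big[\frac{\chi'^2}{\chi^2}+2|\bu'|^2\Big].
\end{equation}
These relations and $(j-1)\int\chi^{j-2}\chi'^2=-\int\chi^{j-1}\chi''$ turn \eqref{main} into \eqref{special}.

The one-loop integrand found in \cite{BHO} from product coherent states is
\begin{equation}
\chi^j\Big[1-\frac{\lambda'}2\Big(|\bu'|^2+\frac{j^2-1}{2}\,\frac{\chi'^2}{\chi^2}+\frac{\bar u^{1\prime}u_2'}{\chi}\Big)\Big].
\end{equation}
Since $\bu'$ is orthogonal to $\bu$ in $\mathbb C^2$, we have $\bar u^{1\prime}u_2'=-\chi|\bu'|^2$. By \eqref{Qchi}, this integrand is therefore \eqref{main} with $A_j=1+1/j$ and $B_j=j+1$. We recover the same $A_j$ from \eqref{G1} if we use the product-state wave function $\psi(r)=\cos pr$.

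The term missing in \cite{BHO} is thus
\begin{equation}
\delta V=\frac{\lambda'}{2j}\av\;Q\,.
\end{equation}
It involves only $T_{02}$ and $T_{20}$, which reverse two spins relative to the local direction $\vn$. Half of it comes from the contact term in \eqref{psi}. The other half comes from the shift $r\to r-\frac12$, which is already present in the one-loop eigenstate and is probed by the insertions.

\section{String theory side}\label{string}

To compare with Section \ref{gauge} we must write the string vertex in the same canonical variables. The embedding coordinate $\bU\in S^3\subset\mathbb C^2$ differs from $\bu$ at order $\lambda'$. Moreover, in conformal gauge it is the energy, and not the charge $J$, that is uniformly distributed. Both facts are known from the spectral problem \cite{KRT}, and both affect the 3-point function.

\subsubsection*{Canonical variables}

Take conformal gauge with $t=\kappa\tau$ and spatial coordinate $\hat\sigma$, so that the energy element is $d\Delta=\sqrt\lambda\,\kappa\,d\hat\sigma/2\pi$. Decompose
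\begin{equation}
\partial_t\bU=i\omega\,\bU+\bq\,,\qquad\bar\bU\cdot\bq=0 .
\end{equation}
The charge element is $dJ=\omega\,d\Delta$. We define $\sigma$ by $dJ=J\,d\sigma/2\pi$, which gives $\kappa^{-1}\partial_{\hat\sigma}=\omega\sqrt{\lambda'}\,\partial_\sigma$. The Virasoro constraints become
\begin{equation}\label{vir}
\frac1{\omega^2}=1+\lambda'|\bU'|^2+\frac{|\bq|^2}{\omega^2}\,,\qquad
\mathrm{Im}(\bar\bU\cdot\bU')+\frac1\omega\,\mathrm{Re}(\bar\bq\cdot\bU')=0 .
\end{equation}
In the Frolov-Tseytlin limit $\bU$ is $e^{it}$ times a slowly varying function. The part of the equation of motion orthogonal to $\bU$ then reads $2i\bq=\lambda'\bU''_\perp+O(\lambda'^2)$.

The symplectic potential is
\begin{equation}
\int d\Delta\;\mathrm{Re}(\partial_t\bar\bU\cdot\delta\bU)=J\av\Big[\mathrm{Im}(\bar\bU\cdot\delta\bU)+\frac1\omega\,\mathrm{Re}(\bar\bq\cdot\delta\bU)\Big].
\end{equation}
A small shift of $\bU$ by an orthogonal vector $\boldsymbol\eta$ changes $\mathrm{Im}(\bar\bU\cdot\delta\bU)$ by $2\,\mathrm{Im}(\bar{\boldsymbol\eta}\cdot\delta\bU)$. Hence $\bu=\bU-\frac i2\bq$ has the symplectic potential of the spin chain, and the second constraint in \eqref{vir} becomes $\bar\bu\cdot\bu'=0$. Up to $O(\lambda'^2)$ we have
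\begin{equation}\label{map}
\bU=\bu+\frac{\lambda'}4\,\bu''_\perp\,,\qquad d\Delta=J\Big(1+\frac{\lambda'}2|\bu'|^2\Big)\frac{d\sigma}{2\pi}\,.
\end{equation}

As a check, we expand $\Delta=\int dJ/\omega$ one order further, using \eqref{vir}:
\begin{equation}
\Delta-J=J\av\Big[\frac{\lambda'}2|\bu'|^2-\frac{\lambda'^2}8\big(|\bu''_\perp|^2+|\bu'|^4\big)\Big].
\end{equation}
Since $4|\bu'|^2=\vn'^{\,2}$ and $4|\bu''_\perp|^2=\vn''^{\,2}-(\vn'^{\,2})^2$, this is \eqref{H}.

\subsubsection*{The vertex at order $\lambda'$}

The vertex of a chiral primary of length $2j$ on a string in $\mathbb R\times S^3$ is \cite{Zar}
\begin{equation}
V\propto\int d\tau_e\,d\hat\sigma\;\frac{Y(\bU)}{\cosh^{2j}\kappa\tau_e}\Big[\frac{2\kappa^2}{\cosh^2\kappa\tau_e}-\kappa^2-\partial_a\bar\bU\cdot\partial^a\bU\Big],
\end{equation}
with $\tau_e$ the Euclidean time. It is normalized so that a point-like string gives the protected value. By the Virasoro constraint, the bracket equals $2\kappa^2\cosh^{-2}\kappa\tau_e-2|\partial_{\hat\sigma}\bU|^2$.

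The fast phase $e^{it}$ cancels in $Y$, and the remaining evolution in $t$ is of order $\lambda'$. When we expand around $\tau_e=0$, the linear term integrates to zero and the quadratic term is $O(\lambda'^2)$. The integrals of $\cosh^{-2j}$ and $\cosh^{-2j-2}$ are in the ratio $(2j+1)/2j$. Therefore
\begin{equation}
JV=\int d\Delta\;Y(\bU)\Big[1-\frac{2j+1}{2j}\,\lambda'|\bU'|^2\Big]+O(J\lambda'^2).
\end{equation}

Now insert \eqref{map}. The shift of $\bU$ moves $\vn$ by $\lambda'/4$ times its covariant acceleration. After a partial integration, it adds $-\frac14\lambda'\,\nabla_a\nabla_bY\,n'^an'^b$ to the integrand. The measure changes the coefficient $(2j+1)/2j$ into $(j+1)/2j$. We obtain \eqref{main} with
\begin{equation}\label{strong}
A_j=1\,,\qquad B_j=1+\frac1j\qquad\text{(classical string)}.
\end{equation}

\subsection{Comparison with the gauge theory}

Both vertices are now functions on the same phase space, with the same Hamiltonian. Their difference is
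\begin{equation}\label{diff}
V_{\rm string}-V_{\rm gauge}=\frac{\lambda'}{4j}\av\Big[\frac{j^2-1}2\,Y\,\vn'^{\,2}-Q\Big].
\end{equation}
It vanishes for $j=1$. For $j\ge2$ it cannot be removed by a further change of variables. Indeed, by \eqref{match} it changes the diagonal structure constants of BMN states built on any vacuum where $Y\neq0$.

For $Y=\chi^j$, the one-loop correction to the integrand is $(j-1)\lambda'\chi^j[\chi''/4\chi+|\bu'|^2]$. The integrand of \eqref{diff} is $\lambda'\chi^j[\chi''/4\chi+\frac12(1-1/j)|\bu'|^2]$, which has one power of $j$ fewer. This accounts for both observations of \cite{GV}.

For the $SO(4)\times SO(2)$ invariant chiral primary, $Y$ is constant. The $\lambda$-dependence of the diagonal structure constant of any state is then
\begin{equation}
\frac{C_{123}}{C^{\rm BPS}_{123}}=1-B_j\,\frac{\Delta-J}{J}\,.
\end{equation}
Here \eqref{weak} and \eqref{strong} differ by a factor $j$.

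\section{Finite coupling}\label{hex}

By \eqref{match}, it is enough to compute $F$ and $G$ at order $p^2$ for arbitrary $g$. In the hexagon formalism the correlator is cut along three bridges. The bridge between the heavy operators is long and carries no mirror particles. The two bridges that end on $\CO_3$ have length $j$.

\subsubsection*{The rules that we use}

Let $x+1/x=u/g$, $x^\pm=x(u\pm\frac i2)$ and $e^{ip}=x^+/x^-$. Then $u=\frac12E\cot\frac p2$, with $E=\sqrt{1+16g^2s^2}$. A second magnon has variables $v$, $y^\pm$ and $p'$. Define
\begin{equation}
f(u,v)=\frac{u-v+i}{u-v}\,\Xi(u,v),\qquad\Xi(u,v)=\frac{(x^+y^+-1)(x^-y^--1)}{(x^+y^--1)(x^-y^+-1)}\,.
\end{equation}
The hexagon form factor of two like scalars is $1/f$, up to the dressing phase \cite{BKV}. That phase is $O(p^5)$ and vanishes at $u=v$. It affects $F$ and $G$ only beyond the order we need, and we omit it. Each magnon is normalized by a factor $(J\CN)^{-1/2}$, where
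\begin{equation}\label{norm}
\CN=\Xi(u,u)\Big|\frac{dp}{du}\Big|=4s^2E\,,\qquad\Xi(u,u)=1+16g^2s^4 .
\end{equation}

A mirror magnon has a real rapidity $w$ and a bound state number $a\ge1$. Put $\xi^\pm=x(w\pm\frac{ia}2)$ and $e^{\CE}=\xi^+\xi^-$. It is summed with the weight $\sum_a\int\frac{dw}{2\pi}\,\mu_a\,e^{-j\CE}$, where
\begin{equation}\label{mu}
a\,\mu_a=\frac{2-\xi^+/\xi^--\xi^-/\xi^+}{(\xi^+-1/\xi^+)(\xi^--1/\xi^-)}\,.
\end{equation}
We use the following facts from \cite{BKV,BGKV,BGK}.

(a) The flavour sum of each mirror magnon forms a closed loop that crosses every physical magnon once. It gives one $su(2|2)$ transfer matrix $\mathsf t_a$. Mirror magnons on the two sides of a half-BPS operator do not interact, and there are no wrapping terms around such an operator.

(b) On scalars of a single flavour, with roots $y_k^\pm$, the eigenvalue of the transfer matrix is \cite{AdLvT}
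\begin{equation}\label{t}
\mathsf t_a=(a+1)-a\,r-a\,b+(a-1)\,rb\,,
\end{equation}
\[
r=\prod_k\frac{\xi^--y_k^+}{\xi^--y_k^-}\sqrt{\frac{y_k^-}{y_k^+}}\,,\qquad
b=\prod_k\frac{y_k^--1/\xi^+}{y_k^+-1/\xi^+}\sqrt{\frac{y_k^+}{y_k^-}}\,,
\]
up to a scalar factor. One replaces $\xi^+\to1/\xi^+$ in the bridge adjacent to the excited operator, and $\xi^-\to1/\xi^-$ in the opposite bridge. The terms $r$ and $b$ are the diagonal scattering amplitudes on the $a$ R-symmetry doublets of the bound state. The other two terms come from its R-symmetry singlets.

(c) The scalar factor tends to one as the physical momenta go to zero, since a magnon at rest acts as a symmetry generator. In the adjacent bridge there is also a factor for each magnon that is moved to the other hexagon. It equals
\[
\frac{k(1/\xi^+,y^+)\,k(\xi^-,y^-)}{k(1/\xi^+,y^-)\,k(\xi^-,y^+)},\qquad k(x,y)=\frac{x-y}{1-xy},
\]
or its inverse. Since $1/y^--1/y^+\simeq igp^2$, this factor is $1+O(p^2)$.

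\subsection{The asymptotic part}

For $G$, the sum over the four ways of distributing the two magnons is
\begin{equation}
\mathcal A=2-e^{-ipj}f(u,-u)-e^{ipj}f(-u,u)=2-2\,\Xi(u,-u)\Big(\cos pj+\frac{\sin pj}{2u}\Big),
\end{equation}
and $G\propto\mathcal A/(\CN\,|f(u,-u)|)$. At small $p$ we have $\Xi(u,-u)=1+g^2p^4+\dots$, and the $g$-dependent part of $1/2u$ is $-g^2p^3+\dots$. Thus $\mathcal A$ starts with $j(j-1)p^2$, and its first $g$-dependent term is $2(j-1)g^2p^4$. Including the factor $1/E$ from $\CN$ gives $A_j=1-1/j$, now for all $g$.

For $F$, we put a magnon $u$ on $\CO_1$ and a magnon $v$ on $\CO_2$, and let $v\to u$ at the end \cite{JP}. We carry the second magnon across the long bridge to the edge of $\CO_1$. On both hexagons this sends $y^\pm\to1/y^\pm$.

A magnon alone on a hexagon gives the identity map from its left index to its right index. Two magnons give the $su(2|2)$ R-matrix, in opposite orders on the two hexagons. The scalar factors of the two orders are inverse to each other, by the relation $h(u^{4\gamma},v)=1/h(v,u)$ of \cite{BKV}. The four terms add up to
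\begin{equation}\label{K}
K=e^{i(p-p')j}\rho+\rho^{-1}-e^{ipj}-e^{-ip'j}.
\end{equation}
Here $\rho$ is the R-matrix with its second argument crossed, normalized to one on the triplet of two scalars. We use the string frame \cite{AFZ}, in which the Yang-Baxter equation holds without twists.

The singlet of two scalars, labelled $\mathrm s$, mixes with the singlet of two fermions, labelled $\mathrm f$. The entries of the S-matrix of \cite{Bei} that we need are
\begin{gather}
\mathsf A_{12}=\frac{x_2^+-x_1^-}{x_2^--x_1^+}\,,\qquad
-\frac{\mathsf B_{12}}{\mathsf A_{12}}=2\,\frac{1-1/x_2^-x_1^+}{1-1/x_2^+x_1^+}\,\frac{x_2^--x_1^-}{x_2^+-x_1^-}-1\,,\nonumber\\
\mathsf E_{12}=2\,\frac{1-1/x_2^+x_1^-}{1-1/x_2^-x_1^-}\,\frac{x_2^+-x_1^+}{x_2^--x_1^+}-1\,.
\end{gather}
In terms of these, $\rho_{\rm ss}=-\mathsf B_{12}/\mathsf A_{12}$ and $\rho_{\rm ff}=\mathsf E_{12}/\alpha$, where $\alpha=\mathsf A_{12}\,e^{i(p+p')/2}$. Unitarity gives $(\rho^{-1})_{\rm ss}=-\mathsf B_{21}/\mathsf A_{21}$.

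Set $x_1^\pm=x^\pm$ and $x_2^\pm=1/y^\pm$, and use identities such as $(x^+-y^-)(1-1/x^+y^-)=(u-v+i)/g$. This gives
\begin{equation}\label{rho}
\rho_{\rm ss}=2f(u,v)-1\,,\qquad\alpha\,\rho_{\rm ff}=(\rho^{-1})_{\rm ss}=2f(v,u)-1\,,
\end{equation}
\begin{equation}\label{alpha}
\alpha=\sqrt{\frac{x^-y^+}{x^+y^-}}\;\frac{1-1/x^-y^+}{1-1/x^+y^-}=1-\frac i2E\,(p-p')+\dots
\end{equation}

On two scalars, $K=K_{\rm t}+(K_{\rm ss}-K_{\rm t})P_{\rm s}$. Here $K_{\rm t}$ is the triplet eigenvalue and $P_{\rm s}=\frac12\epsilon\epsilon$ projects on the singlet. The first structure contracts each magnon with $\CO_3$ and multiplies $T_{11}$. The second contracts the two magnons with each other and multiplies $T_{00}$. Thus
\begin{equation}\label{FK}
F=\frac1\CN\Big[K_{\rm t}\,T_{11}-\tfrac12(K_{\rm ss}-K_{\rm t})\,T_{00}\Big],
\end{equation}
where the sign conventions are those that reproduce the tree level.

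At $v=u$, equations \eqref{K} and \eqref{rho} give $K_{\rm t}=2-2\cos pj$ and $\frac12(K_{\rm ss}-K_{\rm t})=j\CN+2\,(\Xi(u,u)-1)$. With \eqref{norm} we find
\begin{equation}
F_{\rm asym}=\frac{|S|^2}{E}\,T_{11}-\Big(j+\frac{8g^2s^2}{E}\Big)T_{00}\,.
\end{equation}
This agrees with \eqref{F1} at one loop, and gives $B_j=j+1$ for all $g$. Any departure from \eqref{weak} must therefore come from mirror magnons.

\subsection{The mirror correction}

For a slow physical magnon, the factors in \eqref{t} are
\begin{equation}\label{soft}
\log r=\frac{ip}2+igp^2\xi^-+\dots,\qquad\log b=-\frac{ip}2-\frac{igp^2}{\xi^+}+\dots
\end{equation}
For a crossed magnon the same formulas hold with $\xi^\pm\to1/\xi^\pm$. Since $\mathsf t_a=a(1-r)(1-b)+1-rb$, the transfer matrix is $O(p^2)$. By (a), only terms with one mirror magnon contribute at this order.

The factors in (c) can be set to one. Their deviations multiply differences of terms that already vanish with $p$, and so enter at a higher order. The expansion \eqref{soft} fails for $|\xi^\pm|\gtrsim1/gp$, but the weight $\mu_ae^{-j\CE}$ suppresses that region by a further factor $p^{2j}$.

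Both corrections will be proportional to
\begin{equation}\label{I}
I_j=\sum_{a\ge1}\int\frac{dw}{2\pi}\;a\,\mu_a\,e^{-j\CE}.
\end{equation}
We shall use repeatedly the relation $\xi^++1/\xi^+-\xi^--1/\xi^-=ia/g$.

\subsubsection*{The two-magnon amplitude}

For momenta $\pm p$, equation \eqref{soft} gives $\mathsf t_a=-2igp^2(\xi^--1/\xi^+)$. Adding the adjacent and the opposite bridge, we get
\begin{equation}
-2igp^2(\xi^--\xi^+)-2igp^2\Big(\frac1{\xi^-}-\frac1{\xi^+}\Big)=-2ap^2 .
\end{equation}
The second term on the left agrees with the small-momentum limit of the weight used in \cite{BZ}. It follows that
\begin{equation}\label{dG}
\frac{\delta G}{G}=-2p^2I_j\,.
\end{equation}

\subsubsection*{The diagonal amplitude}

Put the mirror magnon in the bridge between $\CO_1$ and $\CO_3$. Both physical magnons now lie on one edge, so the argument for (a) applies as it stands. The loop crosses each of the two lines once, whichever hexagon that line is on. The Yang-Baxter equation moves the loop past $\rho$, and the cyclicity of the trace makes the order of the two crossings irrelevant.

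All four terms of \eqref{K} are therefore multiplied by the same matrix $\mathsf t_a$. The new feature is that $\mathsf t_aK$ is a matrix product, and that $\rho$ has a pole at $u=v$.

We first compute $\mathsf t_a$ at $u=v$. On the triplet, \eqref{soft} for one ordinary and one crossed magnon gives
\begin{equation}
(\mathsf t_a)_{\rm t}=ap^2-igp^2\Big(\xi^-+\frac1{\xi^-}-\xi^+-\frac1{\xi^+}\Big)=0 .
\end{equation}

Next, \eqref{soft} and $SU(2)$ invariance fix the scattering of the bound state with a slow scalar at first order. It is $1+\frac{ip}2\,\vec\tau_w\cdot\vec\tau_u$ on the doublets and $1$ on the singlets. The second-order terms of each magnon separately are flavour blind after the trace. The flavour dependence of $\mathsf t_a$ at order $p^2$ thus comes from the cross term
\begin{equation}
-a\Big(\frac{ip}2\Big)^2\mathrm{tr}_w\big[(\vec\tau_w\cdot\vec\tau_u)(\vec\tau_w\cdot\vec\tau_v)\big]=\frac{ap^2}2\;\vec\tau_u\cdot\vec\tau_v\,.
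\end{equation}
Since $\vec\tau_u\cdot\vec\tau_v$ equals $1$ on the triplet and $-3$ on the singlet, we obtain
\begin{equation}\label{tss}
(\mathsf t_a)_{\rm ss}=-2ap^2 .
\end{equation}

It remains to multiply by $K$ on the two-dimensional singlet block. There \eqref{rho} gives $\det\rho=1/\alpha$, so the Cayley-Hamilton identity reads $\rho^{-1}=\alpha(\mathrm{tr}\,\rho-\rho)$. Hence
\begin{equation}
K=\alpha\,\mathrm{tr}\,\rho-e^{ipj}-e^{-ip'j}+\big(e^{i(p-p')j}-\alpha\big)\rho\,.
\end{equation}
As $v\to u$, the last term tends to a multiple of the residue of $\rho$. This residue maps onto the $su(2|2)$ singlet of \cite{Bei}, which scatters trivially with every particle. On that state $\mathsf t_a$ is proportional to the superdimension of the bound state, which is zero. The last term therefore drops out of $\mathsf t_aK$.

The poles cancel in the trace of $\rho$. From \eqref{rho}, \eqref{alpha} and \eqref{norm},
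\begin{equation}
\lim_{v\to u}\mathrm{tr}\,\rho=4\,\Xi(u,u)-2-E\CN=2\cos p\,.
\end{equation}
We conclude that
\begin{equation}
(\mathsf t_aK)_{\rm ss}=2(\cos p-\cos pj)\,(\mathsf t_a)_{\rm ss}=-2a\,(j^2-1)\,p^4+\dots
\end{equation}
The other short bridge contributes equally, by the symmetry $\CO_1\leftrightarrow\CO_2$. Inserting both in \eqref{FK}, with $\CN\simeq p^2$, gives
\begin{equation}\label{dF}
\delta F=2\,(j^2-1)\,p^2I_j\,T_{00}\,.
\end{equation}

\subsection{The interpolating function}

Comparing \eqref{dG} and \eqref{dF} with \eqref{match}, we obtain \eqref{AB} with $\varphi_j=jI_j/g^2$. To evaluate $I_j$ we use
\begin{equation}
\frac{(\xi^\pm)^{-m}}{\xi^\pm-1/\xi^\pm}=g\,(\mp i)^{m+1}\int_0^\infty dt\;e^{\pm iwt-at/2}\,\BJ_m(2gt).
\end{equation}
The integral over $w$ sets the two Fourier variables equal. The three terms of \eqref{mu} then give
\begin{equation}
\int\frac{dw}{2\pi}\;a\,\mu_a\,e^{-j\CE}=2g^2\int_0^\infty dt\;e^{-at}\,W(2gt),\qquad W=\BJ_j^2+\BJ_{j-1}\BJ_{j+1}\,.
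\end{equation}
Summing over $a$ yields \eqref{phi}.

At weak coupling, $W(2gt)\simeq(2j+1)(gt)^{2j}/[j!\,(j+1)!]$, which gives the first limit in \eqref{limits}. At strong coupling we rescale $t=x/2g$ and expand $1/(e^t-1)=1/t-\frac12+\dots$. The Weber-Schafheitlin integrals
\begin{equation}
\int_0^\infty\frac{dx}x\,W(x)=\frac1{2j}\,,\qquad\int_0^\infty dx\,W(x)=\frac2\pi
\end{equation}
give the second limit.

In particular $\varphi_j\to1$, so that $A_j\to1$ and $B_j\to1+1/j$. These are the string values \eqref{strong}, obtained here without any use of the string vertex. The difference \eqref{diff} is therefore exactly the strong coupling limit of the one-magnon mirror correction. The next term, $-4j/\sqrt\lambda$ in $\varphi_j$, is a prediction for the first quantum correction on the string side.

\end{document}
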